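\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HVD}{\textup{\textsf{HVD}}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\mainmatter

\title{The Hausdorff Voronoi Diagram of Overlapping Clusters: Network Cuts, Matroids and Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Hausdorff Voronoi diagram of overlapping clusters}
\institute{}
\maketitle

\begin{abstract}
The smallest defect centered at a given point that disconnects a network is described by the Hausdorff Voronoi diagram of the cuts of the network. These clusters overlap and may be exponentially many, so the known bounds for disjoint clusters do not apply. We prove that the diagram has complexity $O(n(\mu+1))$, and never more than $O(n^2)$, where $n$ is the number of vulnerable points or line segments and $\mu$ is the number of independent cycles of the network. This is tight.
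For points the bound is a case of a general theorem: if the property of containing a cluster is a difference of two monotone submodular functions with values in $[0,k]$, then the diagram has at most $8nk$ vertices. In particular, Lee's $O(k(n-k))$ bound for order-$k$ Voronoi diagrams holds for every matroid of rank $k<n$. A plane sweep constructs the diagram of a matroid with $O(nk+n\log n)$ rank queries, and the diagram of any network in strongly subcubic time.
For arbitrary overlapping clusters the quadratic bound fails: the diagram can have $\Omega(n^{5/2})$ vertices.
\end{abstract}

\section{Introduction}

A Voronoi diagram records which of several objects is nearest to each point of the plane. In the \emph{Hausdorff Voronoi diagram} the objects are clusters of sites, and a cluster is as far away as its farthest member. This paper studies the diagram when the clusters share sites, as they do in its main application.

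Let $P$ be a set of $n$ sites, and let $d_p(t)$ be the distance from $t\in\R^2$ to $p\in P$. Let $\F$ be any nonempty family of nonempty subsets of $P$, called \emph{clusters}. The distance from $t$ to its nearest cluster is
\[
\rho(t)=\min_{C\in\F}\ \max_{p\in C}\ d_p(t).
\]
The \emph{region} of a site $p$ is the interior of $\{t \mid d_p(t)=\rho(t)\}$, and $p$ is the \emph{owner} of this region. We write $\HVD(\F)$ for the subdivision of the plane into these regions. For disjoint clusters this is the usual Hausdorff Voronoi diagram, with the region of each cluster refined by its farthest Voronoi diagram. Overlapping clusters can be tied on open sets, which is why we label regions by sites. In either case $\HVD(\F)$ is the projection of the graph of $\rho$.

The application is the analysis of faults in VLSI circuits and other geometric networks~\cite{AP19,P11}. A \emph{network} is a connected multigraph with a set of at least two \emph{terminal} nodes. It need not be planar, since a circuit has many layers. The sites are the contacts or wire segments on one layer, and each lies on an edge. A defect is a disk, and it destroys every edge that has a site in the disk. Let $\F$ consist of the sets of sites whose loss disconnects the terminals. Then $\rho(t)$ is the \emph{critical radius} at $t$, from which the critical area of a layout is obtained by integration. We call $\HVD(\F)$ the \emph{opens Voronoi diagram} of the network. Each bridge between terminals contributes single sites to $\F$, and a group of redundant contacts contributes one cluster. A network with many cycles, however, can have exponentially many minimal cuts, all overlapping.

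\paragraph{Previous work.}
For disjoint clusters of points, Edelsbrunner et al.~\cite{EGS89} bounded the complexity of the diagram by $O(n^2\alpha(n))$, and Papadopoulou and Lee~\cite{PL04} obtained the tight bound $O(n^2)$. Papadopoulou~\cite{P04} refined it to $O(n+m)$, where $m$ counts crossings between clusters. Arseneva and Papadopoulou~\cite{AP19} construct the diagram of $k$ disjoint clusters in $O((m+n\log k)\log n)$ expected time. These results extend to overlapping clusters by duplicating sites, but $n$ then becomes the sum of the cluster sizes.

Sharp bounds are known for a few overlapping families. If $\F$ consists of all $k$-subsets, the owner of a point is its $k$th nearest site, and Lee's $O(k(n-k))$ bound on the order-$k$ Voronoi diagram applies~\cite{Lee82}. It was extended to segments~\cite{PZ16} and to abstract Voronoi diagrams~\cite{BCK15}. If the sites have $k$ colors and a cluster contains every color, we get the farthest color Voronoi diagram, whose worst-case complexity is $\Theta(nk)$ for $k\le n/2$~\cite{AHI01,HKS93}. Bae, Oliver and Papadopoulou~\cite{BOP25,BOP26} combine these cases in their higher-order color Voronoi diagrams. Very recently, Bae, Oh et al.~\cite{BOY26} proved that the $O(nk)$ bound for the farthest color diagram of points survives when each point has several colors.

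For networks, Papadopoulou~\cite{P11} computes the opens diagram by passing through higher-order Voronoi diagrams of increasing order. The order needed depends on the network, and all orders together have cubic size. Xu, Xu and Papadopoulou~\cite{XXP14} treat rectilinear layouts in the $L_\infty$ metric. They list the $O(n^3)$ geometric minimal cuts in near-cubic expected time, or in near-linear time if the cuts have bounded size, and then form the Hausdorff diagram of the list. For a general network we know of no earlier bound on the size of the diagram below the trivial $O(n^3)$, and of no subcubic algorithm.

\paragraph{Our Contribution.}
For $I\subseteq P$, let $\chi(I)=1$ if $I$ contains a cluster, and $\chi(I)=0$ otherwise. We bound the diagram in terms of this set function, without listing the clusters.

Our first result concerns point sites. If $\chi$ is a difference of two monotone submodular functions with values in $[0,k]$, then $\HVD(\F)$ has at most $8nk$ vertices (Theorem~\ref{th:points}). Up to constant factors, this contains all the bounds for points in terms of $n$ and $k$ quoted above. It also extends Lee's bound from uniform matroids to all matroids.

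The second result covers line segments and other metrics. It shows that the worst-case complexity of the opens Voronoi diagram is $\Theta(n\min\{\mu+1,n\})$, where $\mu$ is the cyclomatic number of the network (Theorem~\ref{th:network}). The number of terminals and the sizes of the cuts play no role.

The proofs lead to a sweep algorithm. For a matroid of rank $k$ on points it makes $O(nk+n\log n)$ rank queries, which is optimal for $\log n\le k\le n/2$. For a network it runs in expected time $O(n^{5/3+\eps}(\mu+1)^{2/3})$ on points and $O(n^{11/4+\eps})$ on segments, for any fixed $\eps>0$ (Theorems~\ref{th:queries} and~\ref{th:time}). These running times are subcubic, but they do not match the size of the diagram.

Lastly, some hypothesis on $\chi$ is necessary: an arbitrary family on $n$ points can have a diagram with $\Omega(n^{5/2})$ vertices (Theorem~\ref{th:lower}).

The main tool is an identity that counts local extrema around one site (Lemma~\ref{lem:identity}). Its ancestors are Lov\'asz's lemma on halving edges~\cite{Lov71}, the concave chains of parametric matroid optimization~\cite{Dey98,Epp98,KT01}, and Clarkson's count of local minima in arrangements~\cite{Cla93}. The closest argument is that of~\cite{BOY26}, which also works site by site and charges vertices to the turning angles of unions of $k$ convex cells. Our identity is exact and linear in the set function. It therefore applies to functions that have no short description by colors, and it allows curved bisectors.

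\section{Preliminaries}
\label{sec:prelim}

We write $I+a$ for $I\cup\{a\}$ and $P-a$ for $P\setminus\{a\}$. A condition in square brackets has value $1$ if it holds and $0$ otherwise.

\paragraph{Sites.}
The functions $d_p$ are continuous and satisfy three conditions.
\begin{itemize}
\item[(A1)] Each bisector $J(p,q)=\{t\mid d_p(t)=d_q(t)\}$ is a simple curve, unbounded at both ends, with $d_p<d_q$ on one side and $d_q<d_p$ on the other. Its \emph{turning points}, the local extrema of the $y$-coordinate, cut it into $O(1)$ \emph{arcs}. Each arc is the graph of a continuous function $x=\xi(y)$ over a closed, possibly unbounded, interval.
\item[(A2)] For all $a\in P$ and $A\subseteq P-a$, the region $V(a,A)=\{t\mid d_a(t)<d_b(t)\text{ for all }b\in A\}$ is nonempty and connected.
\item[(A3)] No point is equidistant from four sites, and finitely many are equidistant from three. At each of these the three bisectors cross pairwise, and none of them has a turning point.
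\end{itemize}
These are the axioms of abstract Voronoi diagrams in general position~\cite{Klein89,BOP26}, with a bound on the number of monotone arcs. After a generic rotation of the axes, they hold for points and for disjoint segments in general position, in the Euclidean metric or in a fixed polygonal norm such as $L_\infty$. Wires that share an endpoint are taken to be slightly shortened. By \emph{point sites} we always mean points in the Euclidean metric, no three collinear. By (A2) and Euler's formula, the nearest-site Voronoi diagram of any $S\subseteq P$ has $O(|S|)$ edges.

A \emph{triple point} $v$ is a point together with three sites equidistant from it. Let $I_v$ be the set of sites strictly closer to $v$ than these three. Likewise, for a point $u$ on a given bisector $J(a,b)$, let $I_u$ be the set of sites strictly closer to $u$ than $a$ and $b$.

The three bisectors through a triple point $v$ form six sectors, which realize the six orders of its sites. The left-to-right order of the bisectors is reversed at $v$, so one of them, say $J(b,c)$, is the \emph{middle} one both above and below $v$. Let $a$ be the third site. The curves $J(a,b)$ and $J(a,c)$ bound one wedge above $v$ and one below $v$, and $J(b,c)$ runs through both. Hence $a$ is the nearest of the three sites in one wedge and the farthest in the other. We call $v$ a \emph{top corner} of $a$ if $a$ is nearest in the lower wedge, and a \emph{bottom corner} of $a$ otherwise. Every triple point is thus a \emph{corner} of exactly one of its sites.

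\paragraph{Set functions.}
For a real set function $f$ and distinct $a,b,c\notin I$, put
\[
f(b\mid I)=f(I+b)-f(I),\qquad f(b;c\mid I)=f(b\mid I)-f(b\mid I+c).
\]
For a triple point $v$ with sites $a,b,c$, the third difference
\[
\delta_f(v)=f(b;c\mid I_v)-f(b;c\mid I_v+a)
\]
is symmetric in $a,b,c$. The function $f$ is \emph{submodular} if $f(b;c\mid I)\ge0$ always. In that case let
\[
\kappa(f)=\max_{A,B}\ \bigl(f(A)+f(B)-f(A\cup B)-f(A\cap B)\bigr).
\]
If $f$ is monotone and submodular, then so is $\min(f,k)$. If in addition $0\le f\le k$, then $\kappa(f)\le k$. The rank function $r$ of a matroid~\cite{Oxley} on a set $E$ is monotone and submodular, with $r(b\mid I)\in\{0,1\}$. As $|I|-r(I)$ is monotone too, we have
\begin{equation}\label{eq:kappa}
\kappa(r)\le\min\{r(E),\,|E|-r(E)\}.
\end{equation}

\begin{lemma}\label{lem:vertex}
The vertices of $\HVD(\F)$ are the triple points $v$ for which the function $g(X)=\chi(I_v\cup X)$, defined on subsets of the three sites of $v$, depends on all three sites. Every vertex $v$ satisfies $\chi(I_v)=0$ and $|\delta_\chi(v)|\ge1$.
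\end{lemma}

\begin{proof}
Given a point $t$, let $B$ be the set of sites at distance $\rho(t)$, and let $I$ be the set of closer sites. Then $|B|\le3$, and $g(X)=\chi(I\cup X)$ is monotone with $g(\emptyset)=0$ and $g(B)=1$. Near $t$, the owner is found by adding the sites of $B$ in order of distance until $g$ becomes~$1$. All orders occur near $t$, so the owners around $t$ are exactly the sites on which $g$ depends. If there is one such site, $t$ lies in a face. If there are two, $t$ is interior to an edge on their bisector. If there are three, $t$ is a vertex.

Up to symmetry, the monotone Boolean functions that depend on three variables are $x\wedge y\wedge z$, $x\vee y\vee z$, $x\wedge(y\vee z)$, $x\vee(y\wedge z)$, and majority. Their third differences are $1,1,-1,-1,-2$. \qed
\end{proof}

A vertex has degree at most six, and the number of faces exceeds the number of edges by at most one. To bound the complexity of the diagram it therefore suffices to count its vertices and the edges that are entire bisectors.

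\paragraph{Networks.}
Let $G$ be a network with $\nu$ nodes, edge set $E$ and terminal set $T$. Its cyclomatic number is $\mu=|E|-\nu+1$. A set $X\subseteq E$ is a \emph{cut} if no component of $G-X$ contains $T$. The next lemma describes cuts by what is known as a matroid port~\cite{Leh64}.

\begin{lemma}\label{lem:port}
There are matroid rank functions $r_1,r_2$ on $E$, of ranks $\mu+1$ and $\mu$, such that $r_1(X)-r_2(X)=[X\text{ is a cut}]$. Moreover, $r_2(X)$ equals $|X|+1$ minus the number of components of $G-X$.
\end{lemma}

\begin{proof}
Represent an edge $ij$ by the vector $e_i-e_j\in\R^\nu$. Let $z\in\R^\nu$ be $1-|T|$ at one terminal, $1$ at the other terminals, and $0$ elsewhere. An edge set $Y$ spans $z$ if and only if $z$ sums to zero on each component of the graph with edges $Y$. This happens exactly when $Y$ connects $T$.

Let $r$ be the rank function of the edge vectors, and let $r'$ be that of their images modulo $z$. Then $r'(Y)=r(Y)-[Y\text{ connects }T]$, $r(E)=\nu-1$ and $r'(E)=\nu-2$. The dual rank functions $r_1(X)=|X|+r'(E\setminus X)-r'(E)$ and $r_2(X)=|X|+r(E\setminus X)-r(E)$ have the stated properties. \qed
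\end{proof}

Section~\ref{sec:points} proves the corner identity and applies it to points. Section~\ref{sec:segments} controls the extra terms that curved bisectors contribute. Section~\ref{sec:algo} turns the counting argument into an algorithm, and Section~\ref{sec:lower} gives the lower bound for arbitrary families.

\section{The size of $\HVD(\F)$ for point sites}
\label{sec:points}

\subsection{Counting the corners of one site}

In this subsection the sites are subject only to (A1)--(A3). Fix a horizontal \emph{top line} above all triple points and turning points. Fix a site $a$, and let $I_0$ be the set of sites that are closer than $a$ far to the left on the top line.

Let $U_a$ consist of the turning points of the bisectors $J(a,b)$, $b\in P-a$, and of their intersections with the top line. For $u\in U_a$ on $J(a,b)$, write $b_u=b$ and define a sign $\sigma_u$ by looking at the horizontal cross-sections of $V(a,\{b\})$ from top to bottom. Set $\sigma_u=1$ if $u$ is the left endpoint of an interval on the top line, or if a new interval appears at $u$. Set $\sigma_u=-1$ if two intervals merge at $u$. In all other cases set $\sigma_u=0$. For a corner $v$ of $a$, denote its other two sites by $b_v$ and $c_v$.

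\begin{lemma}[Corner identity]\label{lem:identity}
Every function $f$ on the subsets of $P-a$ satisfies
\begin{equation}\label{eq:identity}
\sum_{v\text{ top corner of }a} f(b_v;c_v\mid I_v)\;=\;f(I_0)-f(\emptyset)-\sum_{u\in U_a}\sigma_u\, f(b_u\mid I_u).
\end{equation}
The mirror image of this identity holds for bottom corners and a bottom line.
\end{lemma}

\begin{proof}
Both sides are linear in $f$ and vanish on constants. The products $\prod_{p\in A}[p\notin I]$, for $A\subseteq P-a$, form a basis of the set functions. It thus suffices to treat $f(I)=[I\cap A\ne\emptyset]$ for a nonempty set $A$. For this function,
\[
f(b\mid I)=[b\in A,\ I\cap A=\emptyset],\qquad f(b;c\mid I)=[b,c\in A,\ I\cap A=\emptyset].
\]
Let $V=V(a,A)$. The left side of~\eqref{eq:identity} counts the vertices of $V$ that are locally highest points of its closure. The sum on the right adds $\sigma_u$ over the turning points of the edges of $V$ and over the intersections of these edges with the top line.

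Move a horizontal line downwards from the top line, and keep count of the components of the part of $V$ above it. Initially there is one component for each interval of $V$ on the top line. Their number is $1-f(I_0)$, for a possible interval unbounded to the left, plus the number of left endpoints. The count increases by one whenever a new interval appears. This happens at a locally highest vertex, or at a turning point with $\sigma_u=1$.

The only other event that can change the count is a merge of two intervals. Near each of its vertices, $V$ is one of the four sectors between two crossing monotone arcs, so no merge occurs there. Merges thus occur exactly at the turning points with $\sigma_u=-1$. Each merge joins two different components. Otherwise $V$ would surround a point of its complement, which is impossible because the complement is a union of unbounded connected sets by (A1). So each merge decreases the count by one.

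By (A2) the final count is $1$. Equating it with the sum of these contributions gives~\eqref{eq:identity}. \qed
\end{proof}

For submodular $f$, all terms on the left of~\eqref{eq:identity} are nonnegative. There can be $\Theta(n^2)$ of them, whereas the right side has only $O(n)$ terms.

\subsection{The bound and its consequences}

For a submodular function $f$ on $P$ and a corner $v$ of $a$, define the \emph{weight}
\[
w_f(v)=f(b_v;c_v\mid I_v)+f(b_v;c_v\mid I_v+a).
\]
Both terms are nonnegative, so $w_f(v)\ge|\delta_f(v)|$.

\begin{lemma}\label{lem:weight}
If all bisectors are straight lines and $f$ is submodular, then the total weight of all triple points is at most $4n\kappa(f)$.
\end{lemma}

\begin{proof}
Fix $a$, and put $L=I_0$ and $R=(P-a)\setminus L$. Walk along the top line from left to right. Each site of $L$ leaves the set of sites closer than $a$ once, and each site of $R$ enters it once. There are no turning points, so the points of $U_a$ with nonzero sign are those where a site of $L$ leaves, and their sign is~$1$.

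Let $b_1,\dots,b_l$ be the sites of $L$ in the order in which they leave. At the point $u$ where $b_i$ leaves, $I_u\subseteq R\cup\{b_{i+1},\dots,b_l\}$. By submodularity,
\[
\sum_{u\in U_a}\sigma_u f(b_u\mid I_u)\ \ge\ \sum_{i=1}^{l} f\bigl(b_i\mid R\cup\{b_{i+1},\dots,b_l\}\bigr)= f(L\cup R)-f(R).
\]
Hence the left side of~\eqref{eq:identity} is at most $f(L)+f(R)-f(L\cup R)-f(\emptyset)\le\kappa(f)$. The same holds for the function $I\mapsto f(I+a)$, and for bottom corners. The corners of $a$ therefore have total weight at most $4\kappa(f)$. \qed
\end{proof}

\begin{theorem}\label{th:points}
Let $P$ be a set of $n$ point sites. Suppose that $\chi=f_1-f_2$, where $f_1,f_2$ are submodular and $\kappa(f_1),\kappa(f_2)\le k$ for some $k\ge1$. Then $\HVD(\F)$ has at most $8nk$ vertices, and its complexity is $O(nk)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:vertex}, each vertex $v$ satisfies $1\le|\delta_\chi(v)|\le w_{f_1}(v)+w_{f_2}(v)$. Lemma~\ref{lem:weight} now bounds the number of vertices. Edges that are entire lines are parallel. They come from disjoint pairs of sites, so there are at most $n/2$ of them. \qed
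\end{proof}

\begin{corollary}\label{cor:points}
For $n$ point sites, $\HVD(\F)$ has the following complexity.
\begin{itemize}
\item[(a)] $O(nk)$, if $\F=\{I\mid f(I)\ge k\}$ for an integer $k\ge1$ and a monotone, integer-valued submodular function $f$ with $f(\emptyset)=0$.
\item[(b)] $O(k(n-k+1))$, if $\F$ is the set of bases of a matroid of rank $k$.
\item[(c)] $O(nk)$, if $\F$ consists of $k$ arbitrarily overlapping clusters.
\item[(d)] $O(n(\mu+1))$, if each site destroys an arbitrary set of edges of a network and $\F$ consists of the sets of sites that destroy a cut.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), $\chi=\min(f,k)-\min(f,k-1)$. In (b) the same two functions are matroid rank functions, and~\eqref{eq:kappa} gives $\kappa\le\min\{k,n-k+1\}$. In (c), let $f(I)$ count the clusters that meet $P\setminus I$. This is a monotone submodular function of $P\setminus I$, and complementation preserves both submodularity and $\kappa$. We have $\chi=(1+\min(f,k-1))-f$. In (d), apply the functions of Lemma~\ref{lem:port} to the set of destroyed edges. This gives monotone submodular functions of $I$ with values in $[0,\mu+1]$. \qed
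\end{proof}

Part (b) is tight already for uniform matroids~\cite{Lee82}. If $f$ counts colors, part (a) gives the $O(nk)$ bounds of~\cite{BOP25,BOY26}, and part (c) is the min-max counterpart of the bound in~\cite{BOY26}. Part (d) covers the failure of nodes as well as edges.

\section{The size of $\HVD(\F)$ for segments and other sites}
\label{sec:segments}

We return to sites that satisfy only (A1)--(A3). The terms of~\eqref{eq:identity} at turning points no longer telescope, and there may be $\Theta(n^2)$ turning points. We deal with them by choosing, for each site, a function for which most of these terms vanish.

Let every site have one color; in a network, this is the edge on which it lies. Let $\col(I)$ be the set of colors in $I$. Call a point of a bisector \emph{special} if it is a turning point or lies on the top or bottom line. Every bisector has at least one special point and at most $O(1)$. For an integer $H\ge2$, a special point $u$ of $J(a,b)$ is \emph{$H$-shallow} if $\col(I_u)$ has fewer than $H$ elements and contains the color of neither $a$ nor $b$. The next lemma is an instance of the Clarkson--Shor technique~\cite{CS89} in its colored form~\cite{BOP25}.

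\begin{lemma}\label{lem:shallow}
There are $O(nH)$ $H$-shallow points. Only $O(n)$ of them lie on bisectors of two sites of the same color.
\end{lemma}

\begin{proof}
The edges of the nearest-site diagram of $S\subseteq P$ contain $O(|S|)$ special points. A shallow point of two sites of the same color lies on the diagram of their color class, which proves the second claim.

Now select each color independently with probability $1/H$, and let $S$ consist of the sites with selected colors. The expected size of $S$ is $n/H$. Each shallow point lies on the diagram of $S$ with probability at least $H^{-2}(1-1/H)^{H-1}\ge1/(eH^2)$. The first claim follows. \qed
\end{proof}

\begin{lemma}\label{lem:colored}
Suppose that $\chi(I)=r_1(\col(I))-r_2(\col(I))$ for two matroid rank functions on the colors, and that every set $I$ with $\chi(I)=0$ has at most $h$ colors. Then $\HVD(\F)$ has complexity $O(n(h+1))$.
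\end{lemma}

\begin{proof}
Put $f_i(I)=r_i(\col(I))$ and $H=5h+13$. Fix a site $a$, and let $P_a$ be its color class. For $I\subseteq P-a$ define
\begin{align*}
\varphi(I)&=|\col(I)|+f_1(I)+f_1(I+a)+f_2(I)+f_2(I+a),\\
\Phi(I)&=\min\bigl(H,\ \varphi(I)+H\cdot[I\cap P_a\ne\emptyset]\bigr).
\end{align*}
Both functions are monotone and submodular. If $I$ has at most $h+2$ colors, then $\varphi(I)\le5(h+2)+2<H$.

Let $v$ be a vertex of $\HVD(\F)$ that is a corner of $a$, and abbreviate $b=b_v$, $c=c_v$, $I=I_v$. We claim that $\Phi(b;c\mid I)\ge1$. By Lemma~\ref{lem:vertex}, $I$ has at most $h$ colors, and the colors of $a,b,c$ are not among them. Suppose first that $b,c\notin P_a$. Then $\Phi=\varphi$ on the four sets involved, so
\[
\Phi(b;c\mid I)\ \ge\ w_{f_1}(v)+w_{f_2}(v)\ \ge\ |\delta_\chi(v)|\ \ge\ 1 .
\]
Otherwise, say $b\in P_a$. Then $\Phi(I+b)=\Phi(I+b+c)=H$, and so $\Phi(b;c\mid I)=\Phi(c\mid I)$. This is at least $1$, because $\Phi(I)<H$ and $c$ brings a new color. The claim follows.

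By the claim and Lemma~\ref{lem:identity}, applied to both top and bottom corners, the number of vertices that are corners of $a$ is at most
\[
2H+2\sum_u\Phi(b_u\mid I_u),
\]
where $u$ ranges over the special points of the bisectors of $a$. A term of this sum vanishes if $\Phi(I_u)=H$ or if the color of $b_u$ occurs in $I_u$. Thus it vanishes unless $u$ is $H$-shallow. A nonzero term is at most $5$ if $b_u\notin P_a$, and at most $H$ if $b_u\in P_a$. Summing over $a$ and using Lemma~\ref{lem:shallow} gives $O(nH)$ vertices.

Finally, suppose that an entire bisector $J(a,b)$ is an edge, and let $u$ be a special point on it. Then $\chi(I_u)=0$, and $\chi(I_u\cup X)$, for $X\subseteq\{a,b\}$, depends on both sites. So $u$ is $H$-shallow, and there are $O(nH)$ such edges. \qed
\end{proof}

With a separate color for each site and $h=n$, the lemma shows that the diagram of the bases of any matroid has complexity $O(n^2)$. For networks it gives the main result of this section.

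\begin{theorem}\label{th:network}
Consider a network with cyclomatic number $\mu$ and any set of terminals. For $n$ sites satisfying (A1)--(A3), its opens Voronoi diagram has complexity $O(n\min\{\mu+1,n\})$. The bound is tight, even for point sites and two terminals.
\end{theorem}

\begin{proof}
We first simplify the network. If a non-terminal node has degree one, remove it together with its edge and the sites on that edge; $\chi$ does not depend on these sites. If a non-terminal node has degree two, replace its two edges by one edge that carries the sites of both. Neither step changes $\mu$ or the diagram. We may therefore assume that all non-terminal nodes have degree at least three.

Let $X\subseteq E$ not be a cut, and let $K$ be the component of $G-X$ that contains the terminals. Suppose that $\nu'$ nodes and $m'$ edges of $G$ do not belong to $K$. As $K$ is connected, $m'-\nu'\le\mu$. The degree condition gives $3\nu'\le2m'$. Hence $|X|\le m'\le3\mu$. By Lemma~\ref{lem:port}, we can apply Lemma~\ref{lem:colored} with $h=\min\{3\mu,n\}$.

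For tightness, join two terminals by $k=\mu+1$ parallel edges, and place the sites of color $i$ on the $i$th edge. The opens diagram is then the refined farthest color Voronoi diagram, which can have complexity $\Omega(nk)$ for $k\le n/2$~\cite{AHI01,HKS93}. Larger values of $\mu$ are obtained by adding loops without sites. \qed
\end{proof}

\section{Constructing $\HVD(\F)$}
\label{sec:algo}

In this section $\chi=r_1-r_2$, where $r_1,r_2$ are matroid rank functions on $P$. This covers the bases of a matroid and the cuts of a network. We work in the real RAM, with algebraic operations of constant degree at unit cost. We also assume general position in all sweeps, so that events occur one at a time.

\subsection{Live arcs and events}

Every vertex $v$ of the diagram has $\delta_{r_1}(v)\ne0$ or $\delta_{r_2}(v)\ne0$. We therefore fix one rank function $r$ and look for all triple points with $\delta_r(v)\ne0$.

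\begin{definition}
An arc of $J(b,c)$ is \emph{live} at its point $u$ if $r(b;c\mid I_u)=1$.
\end{definition}

The status of an arc can change only at a triple point.

\begin{lemma}\label{lem:live}
Let $v$ be a triple point, and consider its three arcs just above $v$, or just below $v$.
\begin{itemize}
\item[(i)] If $\delta_r(v)=0$, none of the arcs changes status at $v$.
\item[(ii)] If $\delta_r(v)\ne0$, then the middle arc is live, or the other two are both live.
\item[(iii)] If the middle arc is live, or any two of the arcs are live, then $w_r(v)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be a corner of $a$ with other sites $b,c$, and let $I=I_v$. On the side of $v$ that contains the wedge where $a$ is nearest, the arcs of $J(a,b)$, $J(a,c)$, $J(b,c)$ have the values
\[
r(a;b\mid I),\qquad r(a;c\mid I),\qquad r(b;c\mid I+a).
\]
On the other side the values are $r(a;b\mid I+c)$, $r(a;c\mid I+b)$, $r(b;c\mid I)$. So in passing $v$, the first two values decrease by $\delta_r(v)$ and the third increases by $\delta_r(v)$. All values are $0$ or $1$, which proves (i) and (ii).

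If the middle arc is live, then $w_r(v)\ge1$ by definition. Suppose that two arcs are live, on $J(s,p)$ and $J(s,q)$. Then the monotone Boolean function $X\mapsto 1-r(s\mid I\cup X)$, for $X\subseteq\{p,q\}$, depends on both $p$ and $q$. It is a conjunction or a disjunction, so its second difference is nonzero. That difference is $\pm\delta_r(v)$, and (iii) follows. \qed
\end{proof}

The algorithm sweeps a horizontal line downwards from the top line. For each site $a$ it keeps a list of the live arcs of the bisectors of $a$, sorted along the sweep line. It starts by testing all arcs that meet the top line. A priority queue holds three kinds of events:
\begin{enumerate}
\item all turning points;
\item for each live arc, the next triple point at which it is the middle arc;
\item for each two arcs that are adjacent in a list, their next crossing.
\end{enumerate}
At a turning point, we remove the two arcs that end there, or test the two that begin. At a triple point $v$, we query $r$ on the eight sets $I_v\cup X$ and obtain the new status of its three arcs. In both cases we make $O(1)$ updates to the lists and the queue, deleting the events that have lost their cause.

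\begin{lemma}\label{lem:sweep}
The sweep maintains the live arcs correctly and visits every triple point $v$ with $\delta_r(v)\ne0$. Every triple point that it visits has $w_r(v)\ge1$.
\end{lemma}

\begin{proof}
Suppose the lists are correct just above a triple point $v$. Two live arcs that meet at $v$ share a site, and by (A3) they are adjacent in its list. So $v$ is in the queue if and only if its middle arc is live or two of its arcs are live. In this case $w_r(v)\ge1$ by Lemma~\ref{lem:live}(iii), and the lists are updated. In the remaining case $\delta_r(v)=0$ by (ii). Then no status changes, by (i), and no two live arcs cross at $v$, so the lists stay correct. \qed
\end{proof}

We run the sweep for $r_1$ and for $r_2$. At each visited triple point, the eight values of $\chi$ tell whether it is a vertex, and if so they give its incident edges and owners. Sorting the vertices along each bisector links them into edges. A bisector without a vertex can be an edge only if it is live everywhere for $r_1$ or $r_2$, because $\chi(b;c\mid I_u)\ne0$ along an edge. We test each such bisector that was ever live at one point. This completes the diagram.

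\subsection{Complexity analysis}

\begin{theorem}\label{th:queries}
$\HVD(\F)$ can be constructed with $O(n^2)$ queries to $r_1$ and $r_2$. For point sites with $\kappa(r_1),\kappa(r_2)\le k$, it can be constructed with $O(nk+n\log n)$ queries.
\end{theorem}

\begin{proof}
There are $O(n^2)$ arcs and turning points. For a rank function $r$, and for $I\mapsto r(I+a)$, the right side of~\eqref{eq:identity} is $O(n)$. The total weight of all triple points is thus $O(n^2)$. By Lemma~\ref{lem:sweep} this bounds the number of events.

For point sites there are no turning points, and Lemma~\ref{lem:weight} allows only $4nk$ events. It remains to avoid testing all bisectors at the start. We find the live bisectors on the line $y=0$, and then sweep from there in both directions.

To do so, consider the auxiliary functions
\[
d'_p(x,s)=\|p\|^2-2p_xx+s\,p_x^2
\]
on the $(x,s)$-plane. On $s=0$ they order the sites as the Euclidean distances do on $y=0$. Their bisectors are non-horizontal lines. They satisfy (A2), since $p$ is nearest at $(sp_x,s)$ for large $s$, and they satisfy (A3) in general position. By Lemmas~\ref{lem:weight} and~\ref{lem:sweep}, a sweep from any height $s_0>0$ down to $0$ has at most $4nk$ events.

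Sort the sites by $x$-coordinate, and take $s_0$ above the triple points of all consecutive triples. At that height all the linear functions $d'_p(\cdot,s_0)$ appear on their lower envelope, in sorted order. So on the bisector of $b$ and $c$, with $b$ left of $c$, the closer sites form the set $B_{bc}$ of sites strictly between them. This bisector is live if and only if $r(c\mid B_{bc})=1$ and $r(c\mid B_{bc}+b)=0$. For fixed $c$, the value $r(c\mid B_{bc})$ does not increase as $b$ moves left. Hence at most one $b$ qualifies, and binary search finds it with $O(\log n)$ queries. \qed
\end{proof}

\begin{remark}
For the bases of a matroid of rank $k<n$, every deterministic algorithm needs more than $k(n-k)$ rank queries in the worst case. Indeed, the order-$k$ diagram of $n$ points in convex position has $k(n-k)+1$ regions~\cite{Lee82}. Removing the $k$-set of one region from the bases of the uniform matroid leaves a matroid. This changes the owners inside that region, but it changes the rank of no other set.
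\end{remark}

\begin{theorem}\label{th:time}
Let a network with $O(n)$ edges and cyclomatic number $\mu$ be given, and fix $\eps>0$. Its opens Voronoi diagram can be constructed in expected time $O(n^{5/3+\eps}(\mu+1)^{2/3})$ for $n$ point sites. For $n$ disjoint segments, in the Euclidean metric or a fixed polygonal norm, the expected time is $O(n^{11/4+\eps})$.
\end{theorem}

\begin{proof}
Subdivide edges so that each carries at most one site, and contract those without a site. We may then identify $E$ with $P$ and use the functions of Lemma~\ref{lem:port}. Let $M$ be the bound of Theorem~\ref{th:queries}, with $k=\mu+1$ for points, and put $R=M^{1/3}$. Apart from $O(M\log n)$ time for lists and queues, we must support two operations $O(M)$ times each.

\smallskip\noindent\emph{Rank queries.}
A query is given by a point of $\R^3$. Its set consists of the sites whose distance graphs pass below the point, and some of the at most three sites whose graphs contain it. For point sites the graphs may be replaced by planes. We use the following fact~\cite{CEGS91,CS89}. Given $n'$ semialgebraic surfaces of constant complexity and a constant $q$, one can partition $\R^3$, in $O(n')$ expected time, into $O(q^{3+\eps})$ connected cells of constant complexity, each crossed by at most $n'/q$ surfaces. Take $q$ large and recurse in each cell on the graphs that meet it, until $O(n/R)$ graphs remain. The lists of graphs in the resulting tree have total size $O(nR^{2+\eps})$.

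With each cell we store a minor of the network. It is obtained from the minor of the parent by deleting the edges whose graphs pass below the cell and contracting those whose graphs pass above it. Every node records how many terminals were merged into it, and isolated nodes are discarded. We also record the number of deleted edges, the number of discarded nodes, and whether a discarded node holds all terminals. This takes time linear in the size of the parent's list.

A query descends to a leaf and runs a graph search on its minor. This gives the size of the queried set, the number of components left by its removal, and whether it is a cut. By Lemma~\ref{lem:port}, these determine $r_1$ and $r_2$. Preprocessing and all queries take $O(nR^{2+\eps}+M(\log n+n/R))=O(nM^{2/3+\eps})$ expected time.

\smallskip\noindent\emph{The next triple point at which a given arc is the middle one.}
For planes, $J(b,c)$ is the middle bisector of a triple $a,b,c$ if and only if the $x$-slope of $a$ lies between those of $b$ and $c$. Both for the Euclidean and for the auxiliary functions, this means that $a$ lies between $b$ and $c$ in $x$-order. So we need ray shooting among the planes of an interval of sites. For $n'$ planes and $n'\le S\le n'^3$, ray shooting takes $O(n'^{1+\eps}/S^{1/3})$ time after $O(S^{1+\eps})$ preprocessing~\cite{AM93}. Build a balanced tree on the $x$-order, and give a node with $n'$ sites the parameter $S=\max\{n',(n'R/n)^3\}$. These parameters sum to $O(R^3+n\log n)$, and a query takes $O(n^{1+\eps}\log n/R)$ time. The total is again $O(nM^{2/3+\eps})$ up to the choice of $\eps$. This proves the bound for points.

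For segments, regard each site as a point of $\R^4$. Given an arc and an interval of heights, consider the segments that form a triple point in that interval at which the arc is the middle one. By quantifier elimination they form a semialgebraic set of constant complexity. After $O(n\log n)$ expected preprocessing, a semigroup range query with such a set takes $O(n^{3/4+\eps})$ time~\cite{AMS13}. Give the sites random priorities, and ask for the site of least priority in the range. Then shrink the interval so that it ends just before the first such triple point of that site, and repeat until the range is empty. The expected number of rounds is $O(\log n)$. As $M=O(n^2)$, the bound for segments follows after rescaling $\eps$. \qed
\end{proof}

\section{A lower bound for arbitrary clusters}
\label{sec:lower}

Disjoint clusters, matroids and networks all have diagrams of at most quadratic size. We now show that this is not true of every family. The construction uses several scales, like the long monotone paths in line arrangements of Matou\v{s}ek~\cite{Mat91}. Pinchasi and Rote~\cite{PR09} related those paths to antichains of sets cut off by halfplanes; we build an antichain of sets cut off by disks.

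\begin{theorem}\label{th:lower}
For every integer $s\ge1$ there is a family $\F$ of clusters on at most $7s^2$ point sites such that $\HVD(\F)$ has at least $s^5$ vertices.
\end{theorem}

\begin{proof}
We find $s^5$ closed disks, each with three sites on its boundary, whose sets of sites are pairwise incomparable under inclusion. Let $\F$ consist of these sets. No proper subset of a cluster then contains a cluster. By Lemma~\ref{lem:vertex} the center of each disk is a vertex, with $\rho$ equal to the radius of the disk. In particular the centers are distinct.

\smallskip\noindent\emph{Coordinates.}
Let $u_1,u_2,u_3$ be the vertices of an equilateral triangle on the unit circle. For a unit vector $u$ and a real $z$, let $\langle u,z\rangle$ denote the point $(1+\eta z)u$, where $\eta>0$ is chosen last. For an affine function $w$ on $\R^2$, let $D_w$ be the disk whose boundary passes through the three \emph{defining points} $\langle u_m,w(u_m)\rangle$. A circle with center $o$ and radius $1+\varrho$, where $o$ and $\varrho$ are $O(\eta)$, has radial function $1+\varrho+o\cdot u+O(\eta^2)$. So the boundary of $D_w$ has radial function $1+\eta w(u)+O(\eta^2)$. For small $\eta$, the point $\langle u,z\rangle$ is thus interior to $D_w$ if $z<w(u)$, and exterior if $z>w(u)$.

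Put $\theta=1/(10s)$. On the short open arc between $u_2$ and $u_3$, the barycentric coordinates with respect to the triangle satisfy $\lambda_1<0<\lambda_2,\lambda_3$, and $\lambda_3/\lambda_2$ takes every positive value. Let $u_4$ be a point of this arc with $\lambda_3=\theta\lambda_2$.

\smallskip\noindent\emph{Disks and sites.}
For $\alpha,\beta,\gamma,i,j\in\{1,\dots,s\}$ take the disk $D_w$ with
\[
w(u_1)=\alpha\theta^2+\tau i,\qquad w(u_2)=\beta\theta+\tau j,\qquad w(u_3)=\gamma-\tau(i+j),
\]
where $\tau>0$ is small. The sites are all defining points, of which there are at most $4s^2-s$, and the at most $3s^2$ points
\begin{align*}
p_\gamma&=\langle -u_3,\ -\gamma/3\rangle,\\
p_{\beta\gamma}&=\langle -u_2,\ (2\gamma-\beta\theta)/3\rangle,\\
p_{\alpha\beta\gamma}&=\langle u_4,\ \lambda_1\theta^2(\alpha+\tfrac12)+\lambda_3(\beta+\gamma)\rangle .
\end{align*}
The count uses the fact that $p_{\alpha\beta\gamma}$ depends only on $\alpha$ and $\beta+\gamma$.

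\smallskip\noindent\emph{Incomparability.}
Let $w\ne w'$ be two of the functions. If they have the same $(\alpha,\beta,\gamma)$, then $w-w'$ sums to zero over $u_1,u_2,u_3$, so it takes both signs there. Each of the two disks then has a defining point outside the other.

Otherwise, let $m$ be the last position in which the two triples differ, and let $w$ have the smaller entry. For small $\tau$, the defining point of $w'$ in direction $u_m$ lies outside $D_w$. It remains to find a site in $D_w\setminus D_{w'}$. The inequalities needed are strict, so we may check them at $\tau=0$, where
\begin{align*}
3w(-u_3)&=-\gamma+2\alpha\theta^2+2\beta\theta,\\
3w(-u_2)&=2\gamma-\beta\theta+2\alpha\theta^2,\\
w(u_4)&=\lambda_1\theta^2\alpha+\lambda_3(\beta+\gamma).
\end{align*}
If $m=3$, the site $p_\gamma$ works, because $0<2\alpha\theta^2+2\beta\theta<1$ for all $\alpha,\beta$. If $m=2$, the site $p_{\beta\gamma}$ works, because $0<2\alpha\theta^2<\theta$ for all $\alpha$. If $m=1$, the site $p_{\alpha\beta\gamma}$ works, because $\lambda_1<0$.

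Choose $\tau$ and then $\eta$ small enough. Finally, perturb the sites into general position and let each disk follow its defining points. All strict relations persist. \qed
\end{proof}

Three questions remain open. The exponent for arbitrary families lies between $5/2$ and $3$. We do not know whether Corollary~\ref{cor:points}(b) holds for segments, where we have only $O(n^2)$. Most relevant to the application is whether the opens Voronoi diagram can be constructed in time close to its worst-case size.

\end{document}
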